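\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\e{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\En{\mathcal{E}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}

\title{Chung's law of the iterated logarithm for a diffusion\\ in a multidimensional Brownian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure lower envelope of the maximal displacement of a diffusion in L\'evy's Brownian potential on $\R^d$, $d\geq2$. It obeys a law of Chung type with constant $1/(2-m_d)$, where $m_d$ is the mean distance between two uniform points of the unit sphere. We also find the exact order of the second term, which has no counterpart in dimension one. The same results hold for the corresponding random walk on $\Z^d$.
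\end{abstract}

\section{Introduction}

Let $(W(x),\ x\in\R^d)$ be L\'evy's Brownian motion, that is, the continuous centred Gaussian field with
$$W(0)=0,\qquad \E[(W(x)-W(y))^2]=|x-y|.$$
Given $W$, let $(X(t),\ t\ge0)$ be the diffusion with generator $\frac12e^{W}\operatorname{div}(e^{-W}\nabla)$. It is associated with the Dirichlet form
$$\En(f,f):=\frac12\int|\nabla f|^2\dd m\quad\text{on }L^2(m),\qquad m(\mathrm dx):=e^{-W(x)}\dd x.$$
The generator is locally uniformly elliptic, so $X$ can be started from every point and has a continuous transition density. We write $P_x$ for its law given $W$ when $X(0)=x$, and $\P$ for the joint law of $(W,X)$ when $X(0)=0$.

For $d=1$ this is the diffusion of Brox (1986), the continuous analogue of the walk of Sinai (1982). For $d\ge2$, Tanaka (1993) proved that $X$ is recurrent, and Mathieu (1994, 1995) obtained limit theorems on the scale $(\log t)^2$. A lattice version was introduced by Durrett (1986). See Kusuoka, Takahashi and Tamura (2016) for a survey.

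We ask how long the diffusion can remain confined near its starting point. Put
$$X^*(t):=\sup_{0\le s\le t}|X(s)|,\qquad H(r):=\inf\{t\ge0:\ |X(t)|\ge r\},$$
and write $\log_k$ for the $k$-fold iterated logarithm. On the line the answer is known.

\medskip
\noindent{\bf Theorem A} (Hu and Shi (1998)). {\it Let $d=1$ and let $f$ be positive and nondecreasing. The probability that $X^*(t)\le(\log t)^2/f(t)$ for arbitrarily large $t$ is $0$ or $1$ according as $\int^\infty\sqrt{f(t)}\,e^{-f(t)}\frac{\mathrm dt}{t\log t}$ converges or diverges. In particular $\liminf_{t\to\infty}X^*(t)\log_3t/(\log t)^2=1$ almost surely.}
\medskip

On the line, $X$ is a space and time change of Brownian motion, and a barrier around the origin consists of two points. For $d\ge2$ there is no such representation, and a barrier is a hypersurface of arbitrary shape. As far as we know, even the first order constant in Theorem A had not been found in any dimension $d\geq 2$.

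From now on $d\ge2$. Let $\nu$ be the uniform probability measure on the unit sphere $S$ of $\R^d$, and set
$$m_d:=\iint|u-v|\,\nu(\mathrm du)\nu(\mathrm dv)=\frac{2^{d-1}\Gamma(d/2)^2}{\sqrt\pi\,\Gamma(d-1/2)},\qquad \sigma^2:=1-\frac{m_d}2 .$$
Our results are the following.

\begin{theo}\label{th1}
There is a constant $b_d\in(0,\infty)$ such that
$$\limsup_{r\to\infty}\ (\log_2r)^{1/(4d-2)}\left[\frac{\log H(r)}{\sqrt r}-\sigma\sqrt{2\log_2r}\right]=-b_d\qquad\P\text{--a.s.}$$
\end{theo}

\begin{theo}\label{th2}
We have
\begin{equation}\label{chung}
\liminf_{t\to\infty}\ \frac{\log_3t}{(\log t)^2}\,X^*(t)=\frac1{2-m_d}\qquad\P\text{--a.s.}
\end{equation}
More precisely, with $b_d$ as in Theorem \ref{th1},
\begin{equation}\label{chung2}
\liminf_{t\to\infty}\ (\log_3t)^{d/(2d-1)}\left[\frac{\log_3t}{(\log t)^2}\,X^*(t)-\frac1{2-m_d}\right]=\frac{b_d}{\sqrt2\,\sigma^3}\qquad\P\text{--a.s.}
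\end{equation}
\end{theo}

The constant in \eqref{chung} equals $\pi/(2\pi-4)$ for $d=2$ and $3/2$ for $d=3$, and it tends to $1/(2-\sqrt2)$ as $d\to\infty$. Since $m_1=1$, the formula agrees with Theorem A. The second term does not. In Theorem A the relative correction is negative and of order $\log_4t/\log_3t$. In \eqref{chung2} it is positive and much larger.

Durrett's walk is the nearest neighbour random walk on $\Z^d$ with conductances $c(x,y):=\exp[-W(\frac{x+y}2)]$. It jumps from $x$ to $y$ with probability $c(x,y)/\pi(x)$, where $\pi(x):=\sum_yc(x,y)$.

\begin{theo}\label{th3}
Theorems \ref{th1} and \ref{th2} hold for Durrett's walk, with a constant $b_d'\in(0,\infty)$ in place of $b_d$.
\end{theo}

We do not compute $b_d$ or $b'_d$, and we do not treat the upper limits of $X^*$.

The main step is a tail estimate for the depth of the deepest well in a ball (Lemma \ref{tail}). Its first term says that the cheapest well has its bottom at the centre of the ball and its rim on the boundary sphere. Its second term is the cost of keeping a rough field above a given level on the whole rim. Logarithmic asymptotics for holes in Gaussian excursion sets were studied by Adler and Samorodnitsky (2017). The link between the second term and small ball probabilities was observed by Wu, Chakrabarty and Samorodnitsky (2019), for the minimum of a Gaussian process on a fixed interval. Here neither the bottom nor the rim is fixed, and all their possible positions have to be controlled with an error smaller than the second term.

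Section \ref{sec2} reduces the problem to the potential and states the tail estimate. The theorems are deduced in Section \ref{sec3}, and the tail estimate is proved in Section \ref{sec4}. The letters $c$ and $C$ stand for positive finite constants that depend only on $d$. They may change from line to line unless they carry a subscript.

\section{Technical estimates}\label{sec2}

Let $B_r$ be the open ball of radius $r$ centred at $0$, and $S_r$ its boundary. Define
$$M(r):=\min_{S_r}W,\qquad D(r):=\sup_{x\in B_r}\ \inf_{\gamma}\ \max_{y\in\gamma}\,[W(y)-W(x)],$$
where $\gamma$ runs over the continuous paths in $\overline{B_r}$ from $x$ to $S_r$. Taking $x=0$ shows that $M(r)\le D(r)$. By scaling, $(M(r),D(r))$ has the law of $\sqrt r\,(M(1),D(1))$.

We shall often use the Borell--Tsirelson inequality (Adler and Taylor (2007), Theorem 2.1.1). If $(G_\theta)$ is a bounded separable centred Gaussian family with $\Var G_\theta\le v$ and $\E\sup_\theta G_\theta\le a$, then
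\begin{equation}\label{borell}
\P\big(\sup\nolimits_\theta G_\theta\ge h\big)\le e^{-(h-a)^2/(2v)},\qquad h\ge a.
\end{equation}
In particular the oscillation of $W$ on a ball of fixed radius has a Gaussian tail. By the Borel--Cantelli lemma, almost surely, for all large integers $r$,
\begin{equation}\label{osc}
|W(x)-W(y)|\le\log r\quad\text{for all }x,y\in B_{2r}\text{ with }|x-y|\le1 .
\end{equation}

The first lemma is a form of the Arrhenius law. Bounding a principal eigenvalue by the depth of the deepest well is classical; see Holley, Kusuoka and Stroock (1989) and Mathieu (1994).

\begin{lemma}\label{arrh}
For the diffusion and for the walk, $\P$--almost surely, for all large integers $r$,
$$M(r)-C\log r\le\log H(r)\le D(r)+C\log r.$$
\end{lemma}

\noindent{\bf Proof.} We fix $W$ and take $r$ large enough for \eqref{osc} to hold. It suffices to show that each inequality fails with a $P_0$--probability that is summable in $r$.

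{\it Upper bound.} Let $Q$ be a closed unit cube of the lattice $\Z^d$, and let $x\in Q\cap B_r$. Choose a path from $x$ to $S_r$ on which $W\le W(x)+D(r)+1$, and prolong it radially by a length $2\sqrt d$. Let $U$ be the union of the closed lattice cubes met by this path. There are at most $Cr^d$ of them, they are connected through their faces, and one of them is disjoint from $B_r$. By \eqref{osc},
\begin{equation}\label{tube}
W\le W(x)+D(r)+C\log r\quad\text{on }U.
\end{equation}
Let $f\in H^1_0(B_r)$, extended by $0$. Join $Q$ to a cube on which $f=0$ by a chain of distinct adjacent cubes of $U$. The Poincar\'e inequality on consecutive pairs of cubes and the Cauchy--Schwarz inequality give $\int_Qf^2\dd x\le Cr^d\int_U|\nabla f|^2\dd x$. By \eqref{osc} and \eqref{tube}, it follows that $\int_Qf^2\dd m\le r^Ce^{D(r)}\En(f,f)$. Summing over $Q$, we see that the principal Dirichlet eigenvalue $\lambda$ of $B_r$ satisfies $\lambda\ge r^{-C}e^{-D(r)}$.

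By \eqref{osc}, $|W|\le Cr\log r$ on $B_r$. Hence the Euclidean Nash inequality gives
$$\|f\|_{L^2(m)}^{2+4/d}\le e^{Cr\log r}\,\En(f,f)\,\|f\|_{L^1(m)}^{4/d},\qquad f\in H_0^1(B_r).$$
The density at time $1$, with respect to $m$, of the process killed on $S_r$ is therefore at most $e^{Cr\log r}$ (Carlen, Kusuoka and Stroock (1987), Theorem 2.1). Consequently
$$P_0(H(r)>1+s)\le e^{Cr\log r}\int_{B_r}P_y(H(r)>s)\,m(\mathrm dy)\le e^{Cr\log r-\lambda s}.$$
The choice $s=r^2/\lambda$ proves the upper bound for the diffusion.

For the walk, let $x\in B_r\cap\Z^d$. The edges in $U$ contain a self-avoiding path from $x$ to $B_r^c$. By \eqref{tube}, the effective resistance $R(x)$ between $x$ and $B_r^c$ is at most $r^Ce^{W(x)+D(r)}$. The mean number of visits to $x$ before $H(r)$ is at most $\pi(x)R(x)$. Thus $E_0H(r)\le r^Ce^{D(r)}$, and Markov's inequality concludes.

{\it Lower bound.} Let $s\ge1$ and $u(x):=E_x[e^{-H(r)/s}]$. This function minimizes
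$$\frac12\int_{B_r}|\nabla f|^2\dd m+\frac1s\int_{B_r}f^2\dd m$$
among the $f$ with $f-1\in H^1_0(B_r)$. Comparing with $f(x)=(|x|-r+1)_+$ and using \eqref{osc}, we get $\int_{B_r}u^2\dd m\le sr^Ce^{-M(r)}$. Moreover $u$ is a nonnegative weak subsolution of $\operatorname{div}(e^{-W}\nabla u)=0$. So $u(0)^2\le K\int_{B_1}u^2\dd m$, where $K<\infty$ depends only on the restriction of $W$ to $B_1$ (Gilbarg and Trudinger (2001), Theorem 8.17). Hence
$$P_0(H(r)\le s)\le e\,u(0)\le e\,\big(Ksr^Ce^{-M(r)}\big)^{1/2}.$$
For the walk, reversibility shows that the probability of being at $y$ at a given time is at most $\pi(y)/\pi(0)$. Summing over the possible exit points gives $P_0(H(r)\le s)\le sr^Ce^{-M(r)}/\pi(0)$.

In both cases we take $s=r^{-C-4}e^{M(r)}$. The values of $r$ for which this $s$ is less than $1$ cause no difficulty, because $H(r)\to\infty$.\hfill$\Box$

\medskip
Here is the main estimate. Put
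$$\beta:=\frac{2d-2}{2d-1}.$$

\begin{lemma}\label{tail}
There are constants $c_1,c_2\in(0,\infty)$ such that, for all large $h$,
$$\exp\Big(-\frac{h^2}{2\sigma^2}-c_1h^\beta\Big)\le\P(M(1)\ge h)\le\P(D(1)\ge h)\le\exp\Big(-\frac{h^2}{2\sigma^2}-c_2h^\beta\Big).$$
\end{lemma}

\noindent The proof is given in Section \ref{sec4}.

\medskip
To separate scales, we realize $W$ by means of two independent white noises $\Xi_1,\Xi_2$ on $\R^d$:
\begin{equation}\label{spec}
W(x)=c\int\frac{(\cos\langle x,\xi\rangle-1)\,\Xi_1(\mathrm d\xi)+\sin\langle x,\xi\rangle\,\Xi_2(\mathrm d\xi)}{|\xi|^{(d+1)/2}} .
\end{equation}

\begin{lemma}\label{bc}
Let $r_k:=(k!)^2$, and let $(h_k)$ be real numbers with $\sum_k\P(M(1)\ge h_k)=\infty$. Almost surely, $M(r_k)\ge\sqrt{r_k}\,(h_k-2k^{-1/4})$ for infinitely many $k$.
\end{lemma}

\noindent{\bf Proof.} Let $W_k$ be the part of \eqref{spec} that comes from the frequencies $1/((k+1)r_k)<|\xi|\le k/r_k$. These sets are disjoint, so the fields $W_k$ are independent. Put $R_k(x):=r_k^{-1/2}(W-W_k)(r_kx)$. For $|x|,|y|\le1$, the variance of $R_k(x)-R_k(y)$ is at most $|x-y|$. It is also at most
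$$C\int_{|\xi|\le1/k}|\xi|^{1-d}\dd\xi+C\int_{|\xi|>k}|\xi|^{-1-d}\dd\xi\le\frac Ck .$$
Dudley's entropy bound (Adler and Taylor (2007), Theorem 1.3.3) gives $\E\sup_SR_k\le C\sqrt{(\log k)/k}$ for $k\geq 2$. By \eqref{borell}, the events $\{\sup_S|R_k|>k^{-1/4}\}$ have summable probabilities. It follows that the independent events
$$\Big\{\min_{S_{r_k}}W_k\ge\sqrt{r_k}\,(h_k-k^{-1/4})\Big\}$$
have probabilities whose sum diverges. The two halves of the Borel--Cantelli lemma finish the proof.\hfill$\Box$

\medskip
Let $\Lambda\in[-\infty,\infty]$ denote the upper limit in Theorem \ref{th1}.

\begin{lemma}\label{zeroone}
For the diffusion and for the walk, $\Lambda$ is $\P$--almost surely constant.
\end{lemma}

\noindent{\bf Proof.} The diffusion is recurrent by Tanaka (1993). The walk is recurrent too. Indeed, Lemmas \ref{tail} and \ref{bc}, with a large constant $h_k$, give $M(r_k)\ge\sqrt{r_k}$ infinitely often. The total conductance of the edges leaving $B_r$ is at most $r^Ce^{-M(r)}$, and so it tends to $0$ along a subsequence.

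Shifting a path in time changes $H(r)$ by a constant for large $r$. Translating it by $x$ replaces $H(r)$ by a number between $H(r-|x|)$ and $H(r+|x|)$. Neither operation changes $\Lambda$.

Fix $W$ and a real $a$, and let $v(x):=P_x(\Lambda\le a)$. This is a bounded harmonic function, hence continuous in the case of the diffusion. Along the path it converges almost surely to the indicator of $\{\Lambda\le a\}$. By recurrence, $v$ is constant and equal to $0$ or $1$. So $\Lambda$ is $P_x$--almost surely equal to a number $\Lambda(W)$ that does not depend on $x$.

The dynamics depend only on the increments of $W$. Therefore $\Lambda(W)$ is invariant under the maps $W\mapsto W(x+\cdot)-W(x)$, $x\in\Z^d$. These maps preserve the law of $W$. They are mixing, because the covariance of two increments tends to $0$ when one of them is translated to infinity. Hence $\Lambda(W)$ is almost surely constant.\hfill$\Box$

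\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}\label{sec3}

The lemmas of Section \ref{sec2} apply to the diffusion and to the walk, and so do the two proofs below. In particular they also prove Theorem \ref{th3}.

\medskip
\noindent{\bf Proof of Theorem \ref{th1}.} Write $L=L(r):=\log_2r$ and $\alpha:=1/(4d-2)$, so that $\frac12-\alpha=\frac\beta2$. For $b\in\R$, put
$$h_b(r):=\sigma\sqrt{2L}-bL^{-\alpha}.$$
For any constant $c$ we have, as $r\to\infty$,
\begin{equation}\label{expand}
\frac{h_b(r)^2}{2\sigma^2}+c\,h_b(r)^\beta=L+\Big(c\,(\sqrt2\,\sigma)^\beta-\frac{\sqrt2\,b}\sigma+o(1)\Big)L^{\beta/2}.
\end{equation}

We first show that $\Lambda<0$. Let $b>0$ be so small that $\sqrt2\,b/\sigma<c_2(\sqrt2\,\sigma)^\beta$. Let $s_k:=\lceil\exp(k/(\log k)^2)\rceil$, for which $L(s_k)=\log k-2\log_2k+o(1)$. By Lemma \ref{tail} and \eqref{expand}, for large $k$,
$$\P\big(D(s_k)\ge\sqrt{s_k}\,h_b(s_k)\big)\le\frac{C(\log k)^2}k\exp\big(-c'(\log k)^{\beta/2}\big)$$
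with some $c'>0$. This is summable. By Lemma \ref{arrh}, almost surely, for large $k$ and all $r\in[s_{k-1},s_k]$,
$$\log H(r)\le\log H(s_k)\le\sqrt{s_k}\,h_b(s_k)+C\log s_k .$$
Since $s_k/s_{k-1}=1+O(L^{-2})$, the right-hand side equals $\sqrt r\,[h_b(r)+o(L^{-\alpha})]$. Thus $\Lambda\le-b$.

Next we show that $\Lambda>-\infty$. Let $b$ be so large that $\sqrt2\,b/\sigma>c_1(\sqrt2\,\sigma)^\beta$. For $r_k=(k!)^2$ we have $L(r_k)=\log k+O(\log_2k)$. Lemma \ref{tail} and \eqref{expand} give $\P(M(1)\ge h_b(r_k))\ge1/k$ for large $k$. By Lemmas \ref{bc} and \ref{arrh}, almost surely, for infinitely many $k$,
$$\log H(r_k)\ge\sqrt{r_k}\,\big(h_b(r_k)-2k^{-1/4}\big)-C\log r_k .$$
Thus $\Lambda\ge-b$. Lemma \ref{zeroone} completes the proof.\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{th2}.} For large $r$, the function $r\mapsto\sqrt r\,h_b(r)$ is continuous and increases to infinity. For large $t$, let $\psi_b(t)$ be the large solution $r$ of $\sqrt r\,h_b(r)=\log t$. Recall that $X^*(t)\ge r$ if and only if $H(r)\le t$. By Theorem \ref{th1}, almost surely:
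\begin{itemize}
\item if $b<b_d$, then $X^*(t)\ge\psi_b(t)$ for all large $t$;
\item if $b>b_d$, then $X^*(t)<\psi_b(t)$ for arbitrarily large $t$.
\end{itemize}
We have $L(\psi_b(t))=\log_3t+O(1)$ and $\frac12+\alpha=\frac d{2d-1}<1$. Therefore
$$\psi_b(t)=\frac{(\log t)^2}{2\sigma^2\log_3t}\Big[1+\Big(\frac{\sqrt2\,b}\sigma+o(1)\Big)(\log_3t)^{-d/(2d-1)}\Big].$$
Since $2\sigma^2=2-m_d$, letting $b$ tend to $b_d$ from both sides gives \eqref{chung2}, and hence \eqref{chung}.\hfill$\Box$

\section{Proof of Lemma \ref{tail}}\label{sec4}

The upper bound is obtained by testing the depth of a well along straight rays. Fix $x\in B_1$. For $u\in S$, let $\rho(u)$ be the positive number such that $x+\rho(u)u\in S$. For a measurable function $r$ on $S$ with $0\le r\le\rho$, define
$$Y_r:=\int\big[W(x+r(u)u)-W(x)\big]\,\nu(\mathrm du),\qquad \Delta(r):=\int(\rho-r)\dd\nu .$$
A chord of the unit ball has length at most $2$, so $\rho(u)+\rho(-u)\le2$. Hence
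\begin{equation}\label{chord}
\int\rho\dd\nu\le1,\qquad 0\le\Delta(r)\le1 .
\end{equation}
The variables $Y_r$ form a bounded family of continuous linear functionals of $W\in C(\overline{B_1})$. So \eqref{borell} applies to any subfamily. We also put
$$V(u):=W(x+\rho(u)u)-W(x),\qquad Y:=Y_\rho=\int V\dd\nu,\qquad N:=\int|V-Y|\dd\nu .$$

We need three estimates, all uniform in $x$. We state them now and prove them at the end of the section.

\begin{lemma}\label{var}
For every $r$, we have $\Var Y_r\le\sigma^2(1-\Delta(r))$. For $x=0$, we have $\Var Y=\sigma^2$.
\end{lemma}

\begin{lemma}\label{near}
For every $r$, we have $\Var(2Y_r-Y)\le\sigma^2+8\Delta(r)$. For every $\delta>0$,
$$\E\sup_{r:\,\Delta(r)\le\delta}(Y_r-Y)\le\sqrt{2\delta}.$$
\end{lemma}

\begin{lemma}\label{small}
There is $c_3>0$ such that, for all small $a>0$ and all $x\in B_1$,
$$\P(N\le a\mid Y)\le\exp\big(-c_3\,a^{-2(d-1)}\big)\qquad\text{a.s.}$$
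\end{lemma}

\noindent{\bf Proof of Lemma \ref{tail}.} Let $h$ be large and put $\e:=h^{-1/(2d-1)}$, so that
\begin{equation}\label{balance}
h\e=\e^{-2(d-1)}=h^\beta .
\end{equation}

{\it Lower bound.} Take $x=0$, so that $Y=\int W\dd\nu$ has variance $\sigma^2$. By rotation invariance, $\Cov(W(u),Y)$ does not depend on $u\in S$, and hence it equals $\Var Y$. Thus $(W(u)-Y,\ u\in S)$ is independent of $Y$, and
$$\P(M(1)\ge h)\ge\P(Y\ge h+\e)\ \P\Big(\sup_{u,v\in S}|W(u)-W(v)|\le\e\Big).$$
We use a small ball estimate of Talagrand (1993); see also Ledoux (1996), Section 7. Suppose that, for all small $\e$, the index set of a continuous centred Gaussian process is covered by $C\e^{-p}$ balls of radius $\e$ for the canonical metric. Then, for small $\e$, the oscillation of the process is at most $\e$ with probability at least $\exp(-C'\e^{-p})$. Here the canonical metric is $|u-v|^{1/2}$, so $p=2(d-1)$. Together with \eqref{balance} and the Gaussian tail of $Y$, this gives the lower bound.

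{\it Upper bound for a fixed bottom.} For $x\in B_1$, let
$$A_x(h):=\Big\{\max_{0\le s\le\rho(u)}[W(x+su)-W(x)]\ge h\ \text{ for all }u\in S\Big\}.$$
We claim that, for large $h$ and uniformly in $x$,
\begin{equation}\label{fixed}
\P(A_x(h))\le\exp\Big(-\frac{h^2}{2\sigma^2}-c\,h^\beta\Big).
\end{equation}
Let $r^*(u)$ be the largest $s$ at which the above maximum is attained, and let $V^*(u)$ be its value. Put
$$G:=Y_{r^*}-Y=\int(V^*-V)\dd\nu\ \ge0 .$$
On $A_x(h)$ we have $V^*\ge h$, and so $(Y-V)_+\le(Y-h)_++(V^*-V)$. Since $N=2\int(Y-V)_+\dd\nu$, it follows that on $A_x(h)$,
\begin{equation}\label{det}
Y_{r^*}=Y+G\ge h,\qquad N\le2(Y-h)_++2G .
\end{equation}
Define
$$c_4:=4^{-2(d-1)}c_3,\qquad \eta:=\min\{1,\,c_4\sigma^2/2\},\qquad \kappa:=\eta\sigma^2/32,\qquad \delta_0:=\kappa h^{\beta-2}.$$
We cover $A_x(h)$ by four events.

\smallskip
(i) {\it $\Delta(r^*)>\delta_0$.} By \eqref{chord}, there is an integer $j\ge0$ such that $\delta:=2^j\delta_0<1$ and $\delta<\Delta(r^*)\le2\delta$. There are at most $C\log h$ possible values of $j$. Consider the family of the $Y_r$ with $\delta<\Delta(r)\le2\delta$. Its variances are at most $\sigma^2(1-\delta)$ by Lemma \ref{var}. Its expected supremum is at most $2\sqrt\delta$ by Lemma \ref{near}, because $\E Y=0$. Since $\delta h^2\ge\kappa h^\beta\to\infty$, we have for large $h$
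$$\frac{(h-2\sqrt\delta)^2}{1-\delta}\ge h^2+\delta h^2-8h\sqrt\delta\ge h^2+\frac{\kappa h^\beta}2 .$$
By \eqref{borell} and \eqref{det}, this part of $A_x(h)$ has probability at most
$$C\log h\ \exp\Big(-\frac{h^2}{2\sigma^2}-\frac{\kappa h^\beta}{4\sigma^2}\Big).$$

(ii) {\it $\Delta(r^*)\le\delta_0$ and $G>\eta\e$.} Then $2Y_{r^*}-Y=Y_{r^*}+G\ge h+\eta\e$. By Lemma \ref{near}, the family of the $2Y_r-Y$ with $\Delta(r)\le\delta_0$ has variances at most $\sigma^2+8\delta_0$. Its expected supremum is at most $2\sqrt{2\delta_0}$, which is $o(\e)$. For large $h$,
$$\frac{(h+\eta\e/2)^2}{1+8\delta_0/\sigma^2}\ge(h^2+\eta h^\beta)\Big(1-\frac{8\delta_0}{\sigma^2}\Big)\ge h^2+\eta h^\beta-\frac{16\kappa h^\beta}{\sigma^2}=h^2+\frac{\eta h^\beta}2 .$$
By \eqref{borell}, this part has probability at most $\exp(-h^2/(2\sigma^2)-\eta h^\beta/(4\sigma^2))$.

\smallskip
(iii) {\it $Y>h+\e$.} Since $\Var Y\le\sigma^2$, this has probability at most $\exp(-h^2/(2\sigma^2)-h^\beta/\sigma^2)$.

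\smallskip
(iv) {\it $G\le\eta\e$ and $Y\le h+\e$.} By \eqref{det}, we have $Y\ge h-\eta\e$ and $N\le4\e$. By Lemma \ref{small} and \eqref{balance}, this has probability at most
$$\exp\Big(-\frac{(h-\eta\e)^2}{2\sigma^2}-c_4h^\beta\Big)\le\exp\Big(-\frac{h^2}{2\sigma^2}-\frac{c_4h^\beta}2\Big).$$
Adding the four bounds proves \eqref{fixed}.

\smallskip
{\it Upper bound for an arbitrary bottom.} Choose a set $\mathcal N\subset B_1$ of at most $Ch^{10d}$ points such that every point of $B_1$ is within distance $h^{-10}$ of $\mathcal N$. Let $F$ be the event that $|W(y)-W(y')|\le1/h$ whenever $y,y'\in B_1$ and $|y-y'|\le h^{-10}$. By scaling and \eqref{borell}, $\P(F^c)\le Ch^{10d}\exp(-ch^8)$.

Suppose that $F$ occurs and that $D(1)\ge h$. There is $z\in B_1$ such that every path from $z$ to $S$ reaches the level $W(z)+h-1/h$. Let $x\in\mathcal N$ be within distance $h^{-10}$ of $z$. Consider the paths made of the segment $[z,x]$ followed by a ray from $x$. On the segment, $W\le W(z)+1/h$. So every ray from $x$ reaches the level $W(x)+h-2/h$. Hence
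$$\P(D(1)\ge h)\le\P(F^c)+\sum_{x\in\mathcal N}\P\big(A_x(h-2/h)\big).$$
Since $(h-2/h)^2\ge h^2-4$, the upper bound follows from \eqref{fixed}.\hfill$\Box$

\medskip
It remains to prove the three estimates.

\medskip
\noindent{\bf Proof of Lemma \ref{var}.} For $a,b\ge0$ and $u,v\in S$, since $|u-v|\le2$,
$$|au-bv|^2=(a-b)^2+ab\,|u-v|^2\ge\frac{(a+b)^2}4\,|u-v|^2 .$$
This is the inequality of Dunkl and Williams (1964). It gives
\begin{align*}
\Var Y_r&=\frac12\iint\big[r(u)+r(v)-|r(u)u-r(v)v|\big]\,\nu(\mathrm du)\nu(\mathrm dv)\\
&\le\frac12\iint\big[r(u)+r(v)\big]\Big(1-\frac{|u-v|}2\Big)\nu(\mathrm du)\nu(\mathrm dv)=\sigma^2\int r\dd\nu .
\end{align*}
In the last step we used that $\int|u-v|\,\nu(\mathrm dv)=m_d$ for every $u\in S$. By \eqref{chord}, $\int r\dd\nu\le1-\Delta(r)$. If $x=0$ and $r=\rho=1$, all these inequalities are equalities.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{near}.} For any four points $y,y',z,z'$,
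$$\big|\Cov\big(W(y)-W(y'),\,W(z)-W(z')\big)\big|=\tfrac12\big|\,|y-z'|-|y-z|+|y'-z|-|y'-z'|\,\big|\le|z-z'| .$$
Integrating, we find that $|\Cov(Y,Y_r-Y)|$ and $\Var(Y_r-Y)$ are both at most $\Delta(r)$. Writing $2Y_r-Y=Y+2(Y_r-Y)$ gives the first assertion.

For each $u$, the process $B_u(s):=W(x+(\rho(u)-s)u)-W(x+\rho(u)u)$, $s\ge0$, is a standard Brownian motion. If $\Delta(r)\le\delta$ and $\lambda>0$, then
$$Y_r-Y=\int B_u\big(\rho(u)-r(u)\big)\,\nu(\mathrm du)\le\lambda\delta+\int\sup_{s\ge0}\,[B_u(s)-\lambda s]\ \nu(\mathrm du).$$
The right-hand side does not depend on $r$ and has expectation $\lambda\delta+1/(2\lambda)$. Take $\lambda=1/\sqrt{2\delta}$.\hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{small}.} We adapt the local nondeterminism argument of Pitt (1978). Let $f$ be a smooth real function with compact support. By \eqref{spec} and Fourier inversion, there is a Wiener integral $I(f)$, linear in $f$, such that
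\begin{equation}\label{CM}
\Cov\big(W(y)-W(y'),I(f)\big)=f(y)-f(y'),\qquad \Var I(f)=c\int|\widehat f(\xi)|^2|\xi|^{d+1}\dd\xi .
\end{equation}

Let $\nu_x$ be the image of $\nu$ under $u\mapsto x+\rho(u)u$. Its density with respect to $\nu$ at $y\in S$ is $(1-\langle x,y\rangle)/|y-x|^d$. Let $\Sigma\subset S$ be a hemisphere on which $\langle x,y\rangle\le0$. On $\Sigma$ we have $1\le|y-x|\le2$, and the density lies between $2^{-d}$ and $2$.

For small $l>0$, choose $y_0,\dots,y_n\in S$ at mutual distances at least $4l$, with $n\ge c\,l^{-(d-1)}$, such that the caps $\{y\in S:|y-y_i|<2l\}$ are contained in $\Sigma$. Let $K_i:=\{y\in S:|y-y_i|<l\}$, and let $\zeta_i$ be the $\nu_x$--average of $W-W(x)$ over $K_i$. Since $\nu_x(K_i)\ge c\,l^{d-1}\ge c/n$,
\begin{equation}\label{l1}
N=\int|W(y)-W(x)-Y|\,\nu_x(\mathrm dy)\ge\frac cn\sum_{i=1}^n|\zeta_i-Y| .
\end{equation}

Fix a smooth function $\varphi:\R^d\to[0,1]$, equal to $1$ on $B_1$ and supported in $B_2$. Put $\varphi_i(y):=\varphi((y-y_i)/l)$ and, for $1\le i\le n$,
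$$f_i:=\varphi_i-\lambda_i\varphi_0,\qquad \lambda_i:=\frac{\int\varphi_i\dd\nu_x}{\int\varphi_0\dd\nu_x}\le C .$$
Then $f_i(x)=0$ and $\int f_i\dd\nu_x=0$. Also $f_i=1$ on $K_i$, and $f_i=0$ on $K_j$ for $j\notin\{0,i\}$. By \eqref{CM}, the variable $I(f_i)$ has covariance $1$ with $\zeta_i$, and covariance $0$ with $Y$ and with $\zeta_j$ for $j\notin\{0,i\}$. By scaling, $\Var I(f_i)\le C/l$.

Subtract from $\zeta_i$ its projection on the span of $Y,\zeta_1,\dots,\zeta_{i-1}$. The difference still has covariance $1$ with $I(f_i)$, so the Cauchy--Schwarz inequality yields
$$\Var(\zeta_i\mid Y,\zeta_1,\dots,\zeta_{i-1})\ge l/C .$$
Given $Y$, the vector $(\zeta_1,\dots,\zeta_n)$ therefore has a density bounded by $(C/\sqrt l)^n$. By \eqref{l1}, the event $\{N\le a\}$ confines this vector to an $\ell^1$ ball of radius $Cna$, whose volume is $(2Cna)^n/n!\le(2eCa)^n$. Hence
$$\P(N\le a\mid Y)\le\big(c_5\,a/\sqrt l\big)^n .$$
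For $l:=(e\,c_5a)^2$ the right-hand side is $e^{-n}$, and $n\ge c\,a^{-2(d-1)}$.\hfill$\Box$

\bigskip
\noindent{\bf References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Adler, R. J. and Samorodnitsky, G. (2017), Climbing down Gaussian peaks. {\it Ann. Probab.} {\bf 45}, 1160--1189.
\item Adler, R. J. and Taylor, J. E. (2007), {\it Random Fields and Geometry}. Springer, New York.
\item Brox, Th. (1986), A one-dimensional diffusion process in a Wiener medium. {\it Ann. Probab.} {\bf 14}, 1206--1218.
\item Carlen, E. A., Kusuoka, S. and Stroock, D. W. (1987), Upper bounds for symmetric Markov transition functions. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 23}, 245--287.
\item Dunkl, C. F. and Williams, K. S. (1964), A simple norm inequality. {\it Amer. Math. Monthly} {\bf 71}, 53--54.
\item Durrett, R. (1986), Multidimensional random walks in random environments with subclassical limiting behavior. {\it Comm. Math. Phys.} {\bf 104}, 87--102.
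\item Gilbarg, D. and Trudinger, N. S. (2001), {\it Elliptic Partial Differential Equations of Second Order}. Springer, Berlin.
\item Holley, R. A., Kusuoka, S. and Stroock, D. W. (1989), Asymptotics of the spectral gap with applications to the theory of simulated annealing. {\it J. Funct. Anal.} {\bf 83}, 333--347.
\item Hu, Y. and Shi, Z. (1998), The limits of Sinai's simple random walk in random environment. {\it Ann. Probab.} {\bf 26}, 1477--1521.
\item Kusuoka, S., Takahashi, H. and Tamura, Y. (2016), Topics on multi-dimensional Brox's diffusions. {\it RIMS K\^oky\^uroku Bessatsu} {\bf B59}, 31--43.
\item Ledoux, M. (1996), Isoperimetry and Gaussian analysis. Lecture Notes in Math. {\bf 1648}, pp.~165--294. Springer, Berlin.
\item Mathieu, P. (1994), Zero white noise limit through Dirichlet forms, with application to diffusions in a random medium. {\it Probab. Theory Related Fields} {\bf 99}, 549--580.
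\item Mathieu, P. (1995), Limit theorems for diffusions with a random potential. {\it Stochastic Process. Appl.} {\bf 60}, 103--111.
\item Pitt, L. D. (1978), Local times for Gaussian vector fields. {\it Indiana Univ. Math. J.} {\bf 27}, 309--330.
\item Sinai, Ya. G. (1982), The limiting behavior of a one-dimensional random walk in a random medium. {\it Theory Probab. Appl.} {\bf 27}, 256--268.
\item Talagrand, M. (1993), New Gaussian estimates for enlarged balls. {\it Geom. Funct. Anal.} {\bf 3}, 502--526.
\item Tanaka, H. (1993), Recurrence of a diffusion process in a multidimensional Brownian environment. {\it Proc. Japan Acad. Ser. A} {\bf 69}, 377--381.
\item Wu, Z., Chakrabarty, A. and Samorodnitsky, G. (2019), High minima of non-smooth Gaussian processes. {\it Electron. Commun. Probab.} {\bf 24}.
\end{list}

\end{document}
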